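\documentclass[11pt]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[a4paper]{geometry}
\usepackage{hyperref}

\numberwithin{equation}{section}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{question}[theorem]{Question}

\newcommand{\bbC}{\mathbb{C}}
\newcommand{\bbR}{\mathbb{R}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\D}{\mathcal{D}}
\newcommand{\E}{\mathcal{E}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\T}{\mathcal{T}}
\renewcommand{\phi}{\varphi}
\newcommand{\id}{\operatorname{id}}
\newcommand{\Prim}{\operatorname{Prim}}
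\newcommand{\Lip}{\operatorname{Lip}}
\newcommand{\cstarlattice}{\text{C$^*$-Lat}}
\newcommand{\Cmax}{C^*_{\max}}

\begin{document}
\title{The shape of the lattice of C$^*$-covers}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study which lattices arise as the lattice of C$^*$-covers of an operator algebra. The totally ordered ones are shown to be exactly a single point and the interval $[0,1]$, which settles a problem left open by Humeniuk, Ramsey and Scherer. The closed subsets of a smooth manifold form a lattice of C$^*$-covers if and only if no component of the manifold is compact. For general locally compact metrizable spaces there is a new obstruction: every compact set must be joined to its boundary by an equicontinuous family of paths. Finally, Rossi's local maximum modulus principle is proven for the maximal C$^*$-cover of an arbitrary unital operator algebra.
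\end{abstract}

\maketitle

\section{Introduction}

What can the collection of all C$^*$-algebras generated by one operator algebra look like? It is a complete lattice, and it is anti-isomorphic to the ideal lattice of a C$^*$-algebra. Is anything else forced? Could these C$^*$-algebras be lined up in a single chain, so that of any two, one is a quotient of the other?

The C$^*$-algebras in question are called C$^*$-covers. The smallest is the C$^*$-envelope of Arveson \cite{Arv} and Hamana \cite{Hamana}, and the largest was studied by Blecher \cite{Blech}. The lattice between them was described by Hamidi \cite{Hamidi} and Thompson \cite{Thompson}. Humeniuk and Ramsey \cite{HR} investigated it as an invariant, and asked whether it can reduce to a point for a non-selfadjoint algebra. Its semi-Dirichlet and residually finite-dimensional parts are treated in \cite{HKR} and \cite{HRT}.

The closest earlier work is that of Humeniuk, Ramsey and Scherer \cite{HRS}. They found non-selfadjoint algebras with a one point lattice, and proved that any other lattice of C$^*$-covers has at least continuum many elements. This determines the possible sizes in the separable case. They left open the first question about its shape, namely whether a nontrivial lattice of C$^*$-covers can be totally ordered.

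In Section 2 we recast the problem as one about topological spaces and assemble two tools. Section 3 answers the question of \cite{HRS} completely. There is a subalgebra of an AF algebra whose lattice of C$^*$-covers is $[0,1]$, Theorem \ref{thm:interval}. No other nontrivial chain is possible, even for non-separable algebras, Theorem \ref{thm:chains}.

Section 4 turns to the opposite extreme, where the lattice consists of the closed subsets of a Hausdorff space. A homotopy argument excludes spaces with a nonempty compact open subset, and a theorem of Gabe \cite{Gabe} shows that this argument can exclude no other second countable locally compact space. There is nevertheless a further obstruction. By Theorem \ref{thm:paths}, in the metrizable case every point of a compact set can be joined to the boundary of that set by a path. Together with a construction from flows, this decides the problem for all smooth manifolds, Theorem \ref{thm:manifolds}. We do not obtain a classification of all lattices of C$^*$-covers, and Question \ref{ques:tripod} records the simplest case that remains.

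Section 5 shows that membership in the lattice is a local matter. This comes from Theorem \ref{thm:rossi}, a noncommutative form of the local maximum modulus principle of Rossi \cite{Rossi}.

\section{The space behind the lattice of C*-covers}

We begin by recalling the objects involved. Background can be found in \cite[Chapter 2]{BLM} and \cite[Section 2]{HR}. Ideals are closed and two-sided.

\begin{definition}
A \textbf{C$^*$-cover} of an operator algebra $\A$ is a C$^*$-algebra generated by a completely isometric homomorphic copy of $\A$. One cover lies below another if it is a quotient of the other by a $*$-homomorphism that respects the copies of $\A$. The resulting lattice of equivalence classes is $\cstarlattice(\A)$.
\end{definition}

The largest cover $\Cmax(\A)$ is characterized by the property that every completely contractive representation of $\A$ extends to a $*$-representation of it. The extension is unique, and we use one symbol for both. An ideal of $\Cmax(\A)$ is a \textbf{boundary ideal} if the quotient map is completely isometric on $\A$. The boundary ideals are exactly the ideals contained in the \textbf{Shilov ideal} $\J_\A$, the kernel of the map onto the C$^*$-envelope $C^*_e(\A)$.

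For a topological space $W$, let $\F(W)$ be the lattice of closed subsets under inclusion. Covers correspond to boundary ideals with the order reversed \cite{Thompson}, and so
\[
\cstarlattice(\A)\ \cong\ \F(\Prim \J_\A).
\]

\begin{definition}
A topological space $W$ \textbf{occurs} if $\F(W)$ is order isomorphic to $\cstarlattice(\A)$ for some operator algebra $\A$.
\end{definition}

Our first tool shows that this property passes to open subsets. The idea of shrinking the Shilov ideal by adjoining a selfadjoint ideal is taken from \cite[Section 3]{HRS}.

\begin{proposition}\label{prop:ideal}
Let $\A$ be a unital operator algebra and let $\I$ be a boundary ideal of $\Cmax(\A)$. There is a unital operator algebra $\A'$, separable if $\A$ is, with $\J_{\A'}\cong\I$.
\end{proposition}

\begin{proof}
Put $\B=\Cmax(\A)$ and $\C=\B/\I$, with quotient map $q$. Define
\[
\B'=\{(b,(c_n))\in\B\oplus\ell^\infty(\C): c_n\to q(b)\},
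\]
and let $\A'$ consist of the elements of $\B'$ with $b\in\A$. Then $\A'$ is the sum of $c_0(\C)$ and the copy $\{(a,(q(a))_n):a\in\A\}$ of $\A$, so it generates $\B'$.

Let $z_n\in\A'$ be the unit of the $n$th copy of $\C$, and let $\rho$ be a completely contractive representation of $\A'$. The $\rho(z_n)$ are mutually orthogonal projections commuting with $\rho(\A')$. On the range of $\rho(z_n)$, the representation is a $*$-representation of $\C$ applied to the coordinate $c_n$. On the orthogonal complement of all these ranges it annihilates $c_0(\C)$, so there it is a completely contractive representation of $\A$ applied to the first coordinate. Each summand extends to $\B'$. Hence $\B'=\Cmax(\A')$.

The ideal $\I\oplus0$ is a boundary ideal for $\A'$, because $\|a\|=\|q(a)\|\le\sup_n\|c_n\|$ for $(a,(c_n))\in\A'$, and likewise for matrices. Conversely, a boundary ideal has zero intersection with $c_0(\C)\subseteq\A'$. It is therefore annihilated by every $z_n$, and so it lies in $\I\oplus0$.
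\end{proof}

\begin{corollary}\label{cor:unital}
Every lattice of C$^*$-covers is the lattice of C$^*$-covers of a unital operator algebra.
\end{corollary}

\begin{proof}
Let $\A$ be non-unital. By Meyer's theorem \cite{Meyer}, completely contractive and completely isometric homomorphisms of $\A$ extend to maps of the same kind between unitizations. Thus $\Cmax(\A^1)$ is $\Cmax(\A)$ with a unit adjoined, and $\J_\A$ is a boundary ideal for $\A^1$. Now apply Proposition \ref{prop:ideal}.
\end{proof}

From here on, operator algebras and their representations are unital.

The second tool is a path of representations from the top of the lattice to the bottom. We do not claim it as new; compare the proof of the dichotomy in \cite{HRS}, which rests on results of Sarason and Katsnelson. What will be important in Section 4 is that the path has finite speed.

\begin{lemma}\label{lem:rescale}
Let $\sigma=[\sigma_{ij}]$ be a completely contractive representation of $\A$ which is upper triangular with respect to a decomposition $H_1\oplus\cdots\oplus H_k$. For $0\le t\le1$, the upper triangular matrix
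\[
\rho_t(a)=[\,t^{j-i}\sigma_{ij}(a)\,]_{i\le j}
\]
defines a completely contractive representation of $\A$. The map $t\mapsto\rho_t(b)$ is norm continuous for all $b\in\Cmax(\A)$, and it is Lipschitz for $b$ in the $*$-algebra generated by $\A$.
\end{lemma}

\begin{proof}
The formula makes sense for complex $t$ and is a polynomial in $t$. For $t\neq0$ it is the conjugate of $\sigma$ by the diagonal operator with entries $t^{-1},\dots,t^{-k}$. So $\rho_t$ is multiplicative for all $t$, and completely contractive for $|t|=1$. The maximum principle gives complete contractivity for $|t|\le1$. If $b$ is a $*$-polynomial in elements of $\A$, then $\rho_t(b)$ is a polynomial in the real variable $t$. Such $b$ are dense, which gives the continuity.
\end{proof}

\begin{proposition}\label{prop:path}
Let $\pi$ be a faithful representation of $\Cmax(\A)$. There is a representation $\sigma$ of $\Cmax(\A)$ with $\sigma(\J_\A)=0$ such that
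\begin{equation}\label{eq:dilation}
\sigma(a)=\begin{bmatrix} *&*&*\\0&\pi(a)&*\\0&0&*\end{bmatrix}\qquad(a\in\A).
\end{equation}
Consequently, the path of Lemma \ref{lem:rescale} has $\rho_0$ faithful on $\Cmax(\A)$ and $\rho_1(\J_\A)=0$.
\end{proposition}

\begin{proof}
By Arveson's dilation theorem \cite{Arv}, $\pi|_\A$ is a compression of a $*$-representation $\sigma$ of $C^*_e(\A)$. The compression is multiplicative on $\A$, so Sarason's lemma \cite{Sarason} gives the triangular form. Finally, $\rho_1=\sigma$ and $\pi$ is a direct summand of $\rho_0$.
\end{proof}

\section{A totally ordered lattice of C*-covers?}

The building block for our examples is the algebra $\T_2$ of upper triangular $2\times2$ matrices. By \cite[Example 2.4]{Blech}, its maximal C$^*$-cover is
\[
\D=\{f\in C([0,1],M_2): f(0)\text{ is diagonal}\},\qquad
\begin{bmatrix}\alpha&\beta\\0&\gamma\end{bmatrix}\mapsto
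\begin{bmatrix}\alpha&\sqrt t\,\beta\\0&\gamma\end{bmatrix}.
\]
For every unital C$^*$-algebra $\E$ we then have
\begin{equation}\label{eq:tensor}
\Cmax(\T_2\otimes\E)=\D\otimes\E,
\end{equation}
with minimal tensor products. Indeed, a completely contractive representation of $\T_2\otimes\E$ gives commuting representations of $\T_2$ and $\E$. The image of $\E$ is selfadjoint, so it commutes with the image of $\D$ as well, and $\D$ is nuclear.

We label the irreducible representations of $\D$ by
\[
\sigma_t(f)=f(t)\quad(0<t\le1),\qquad \sigma_0(f)=f(0)_{11},\qquad \chi(f)=f(0)_{22}.
\]
If $F$ is closed in the spectrum of $\D$, then $\{t:\sigma_t\in F\}$ is closed in $[0,1]$. The converse holds when $\chi\in F$.

C$^*$-algebras with ideal lattice $[0,1]$ are known. R\o rdam's example \cite{Rordam} is an inductive limit of interval algebras whose connecting maps push each point towards one end of the interval. We use the same mechanism. The difficulty is that our connecting maps must be induced by homomorphisms of the non-selfadjoint algebras. This can be arranged at the price of some extra copies of $\chi$.

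\begin{lemma}\label{lem:theta}
For $0<c<1$ there is a unital $*$-homomorphism $\theta_c:\D\to\D\otimes M_2$ with $\theta_c(\T_2)\subseteq\T_2\otimes M_2$ such that, up to unitary equivalence,
\begin{align*}
(\sigma_t\otimes\id)\theta_c&=\sigma_{c+(1-c)t}\oplus\chi\oplus\chi\qquad(0<t\le1),\\
(\sigma_0\otimes\id)\theta_c&=\sigma_c,\\
(\chi\otimes\id)\theta_c&=\chi\oplus\chi.
\end{align*}
\end{lemma}

\begin{proof}
View $\T_2\otimes M_2$ as the upper triangular $2\times2$ matrices over $M_2$, and set
\[
\theta_c\left(\begin{bmatrix}\alpha&\beta\\0&\gamma\end{bmatrix}\right)=
\left[\begin{array}{cc|cc}
\alpha&\sqrt c\,\beta&\sqrt{1-c}\,\beta&0\\
0&\gamma&0&0\\ \hline
0&0&\gamma&0\\
0&0&0&\gamma
\end{array}\right].
\]
A rotation in the second and third coordinates turns this into the direct sum of the identity representation and two copies of $\chi$. So $\theta_c$ is a unital completely isometric homomorphism, and it extends to a $*$-homomorphism on $\D$.

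For $t>0$, applying $\sigma_t\otimes\id$ multiplies the upper right block by $\sqrt t$. The coefficients of $\beta$ then form a vector of length $\sqrt{c+(1-c)t}$, and another rotation gives the first formula on $\T_2$. The other two formulas are read from the diagonal blocks. All three extend to $\D$, since $\T_2$ generates it.
\end{proof}

\begin{theorem}\label{thm:interval}
There is a separable unital operator algebra $\A$, whose C$^*$-envelope is an AF algebra, such that $\cstarlattice(\A)$ is order isomorphic to $[0,1]$.
\end{theorem}

\begin{proof}
Let $(c_n)$ enumerate the rational numbers in $(0,1)$. Put $\A_n=\T_2\otimes M_{3^n}$ and $\B_n=\D\otimes M_{3^n}$. Regard $\id\oplus\theta_{c_n}$ as a map from $\D$ into $\D\otimes M_3$, and define
\[
\phi_n=(\id\oplus\theta_{c_n})\otimes\id:\B_n\to\B_{n+1}.
\]
These $*$-homomorphisms are unital and injective, and $\phi_n(\A_n)\subseteq\A_{n+1}$. Let $\B$ be the inductive limit, and let $\A$ be the closure of $\bigcup_n\A_n$ in $\B$.

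Clearly $\A$ generates $\B$. By \eqref{eq:tensor}, a completely contractive representation of $\A$ gives a $*$-representation of each $\B_n$. These are compatible by uniqueness, so they define a representation of $\B$. Hence $\B=\Cmax(\A)$.

We now find all ideals of $\B$. They correspond bijectively, by $\I_n=\I\cap\B_n$, to sequences of ideals $\I_n\subseteq\B_n$ with $\I_n=\phi_n^{-1}(\I_{n+1})$. Let $F_n$ be the hull of $\I_n$, viewed in the spectrum of $\D$. The compatibility condition says that $F_n$ is the closure of the set of irreducible summands of the representations $\pi\phi_n$ with $\pi\in F_{n+1}$.

Suppose $\I\ne\B$, so that every $F_n$ is nonempty. Since $F_{n+2}\neq\emptyset$, Lemma \ref{lem:theta} shows that $F_{n+1}$ contains either $\chi$ or some $\sigma_t$ with $t>0$. In both cases $\chi\in F_n$. The same lemma shows that the compact sets $G_n=\{t:\sigma_t\in F_n\}$ satisfy
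\begin{equation}\label{eq:recursion}
G_n=G_{n+1}\cup\big(c_n+(1-c_n)G_{n+1}\big).
\end{equation}
So either all $G_n$ are empty or none is. In the second case they have a common minimum $s$, because $c+(1-c)t\ge t$ on $[0,1]$. Then for every $m\ge n$,
\[
c_m+(1-c_m)s\ \in\ G_m\ \subseteq\ G_n.
\]
These points are dense in $[s,1]$, and so $G_n=[s,1]$ for all $n$. Conversely, the constant sequence $[s,1]$ satisfies \eqref{eq:recursion} for each $s\in[0,1]$.

The proper ideals of $\B$ are therefore the ideal with $F_n=\{\chi\}$ for all $n$, and the ideals $\I^{s}$, $0\le s\le1$, with
\[
F_n=\{\chi\}\cup\{\sigma_t:s\le t\le1\}\quad\text{for all }n.
\]
The first contains the off-diagonal corner of $\A_n$, so it is not a boundary ideal. Each $\I^s$ is a boundary ideal, since $\sigma_1\otimes\id$ is completely isometric on every $\A_n$. The $\I^s$ increase strictly with $s$, and hence $\cstarlattice(\A)\cong[0,1]$. The envelope $\B/\I^1$ is an inductive limit of the algebras $(M_2\oplus\bbC)\otimes M_{3^n}$.
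\end{proof}

As far as the lattice is concerned, this is the only nontrivial example.

\begin{theorem}\label{thm:chains}
A totally ordered set is the lattice of C$^*$-covers of an operator algebra if and only if it is a single point or is order isomorphic to $[0,1]$.
\end{theorem}

\begin{proof}
A C$^*$-algebra has a one point lattice, and Theorem \ref{thm:interval} supplies $[0,1]$.

Conversely, suppose that $\J=\J_\A$ is nonzero and that its set of ideals $\mathcal L$ is totally ordered. By Corollary \ref{cor:unital} we may assume that $\A$ is unital. Take the path of Proposition \ref{prop:path} and put $\J_t=\J\cap\ker\rho_t$, so that $\J_0=0$ and $\J_1=\J$. For $\I\in\mathcal L$, the total order gives
\begin{align*}
\{t:\J_t\subsetneq\I\}&=\{t:\rho_t(j)\ne0\text{ for some }j\in\I\},\\
\{t:\J_t\supsetneq\I\}&=\{t:\|\rho_t(j)\|<\|j+\I\|\text{ for some }j\in\J\}.
\end{align*}
Both sets are open, so $t\mapsto\J_t$ is continuous for the order topology on $\mathcal L$. Its range is connected and contains both endpoints of $\mathcal L$, so it is all of $\mathcal L$.

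Thus $\mathcal L$ is connected and separable in its order topology, and it has two distinct endpoints. By Cantor's characterization of the real line, it is order isomorphic to $[0,1]$. The same then holds for the reversed order.
\end{proof}

In \cite{HRS}, the ideal structure of $B(H)$ for Hilbert spaces of arbitrary dimension is used to find a C$^*$-envelope with no immediate successor. For the separable algebra of Theorem \ref{thm:interval}, no cover at all has an immediate successor. Theorem \ref{thm:chains} also explains why an example cannot be too simple. A nonzero type I C$^*$-algebra has a simple subquotient, so the Shilov ideal behind a nontrivial chain is never of type I.

\section{Spaces that occur (or do not)}

\subsection{Products with a line}

Proposition \ref{prop:ideal} turns \eqref{eq:tensor} into a large supply of lattices.

\begin{proposition}\label{prop:product}
If $\E$ is a C$^*$-algebra, then every open subset of $\Prim\E\times\bbR$ occurs. The operator algebra can be taken separable when $\E$ is.
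\end{proposition}

\begin{proof}
Evaluation at $1$ is completely isometric on $\T_2\otimes\E^1\subseteq\D\otimes\E^1$, and it annihilates the ideal $C_0((0,1),M_2)\otimes\E$. By \eqref{eq:tensor}, every ideal of the latter is a boundary ideal in a maximal C$^*$-cover. The primitive ideal spaces of these ideals are the open subsets of $(0,1)\times\Prim\E$. Now apply Proposition \ref{prop:ideal}.
\end{proof}

In particular, nothing is forced on the intervals of a lattice of C$^*$-covers beyond the obvious.

\begin{corollary}
A lattice is isomorphic to an interval in a lattice of C$^*$-covers if and only if it is anti-isomorphic to the ideal lattice of a C$^*$-algebra.
\end{corollary}

\begin{proof}
An interval corresponds to the ideals of a subquotient of the Shilov ideal. Conversely, the closed subsets of $\Prim\E\times\{0\}$ form an interval in $\F(\Prim\E\times\bbR)$.
\end{proof}

Even when the goal is a Hausdorff space, it pays to allow $\Prim\E$ to be non-Hausdorff.

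\begin{proposition}\label{prop:flow}
Let $W$ be a second countable locally compact Hausdorff space. Suppose that there are a continuous action $\alpha$ of $\bbR$ on $W$ and a continuous function $h:W\to\bbR$ such that $r\mapsto h(\alpha_rx)$ is strictly increasing for every $x\in W$. Then $W$ occurs, for a separable operator algebra.
\end{proposition}

\begin{proof}
The action is free, and its orbits are closed. For if $\alpha_{r_n}x\to y$ with $r_n\to\infty$, then $h(y)$ and $h(\alpha_1y)$ both equal $\sup_rh(\alpha_rx)$, which is impossible. The case $r_n\to-\infty$ is similar.

For a free action of $\bbR$ with closed orbits, the primitive ideal space of $\E=C_0(W)\rtimes_\alpha\bbR$ is homeomorphic to the orbit space $W/\bbR$ \cite[Theorem 8.39]{Williams}. Let $p:W\to W/\bbR$ be the quotient map, which is open. By Proposition \ref{prop:product}, it suffices to show that the continuous injection
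\[
W\to (W/\bbR)\times\bbR,\qquad x\mapsto(p(x),h(x))
\]
is open.

Let $O$ be an open neighbourhood of $x$. Choose $\delta>0$ and real numbers $a,b$ so that the conditions
\[
\alpha_{[-\delta,\delta]}\,y\subseteq O\qquad\text{and}\qquad h(\alpha_{-\delta}y)<a<h(y)<b<h(\alpha_\delta y)
\]
hold for $y=x$. They then hold for all $y$ in an open neighbourhood $N$ of $x$. By the intermediate value theorem, the image of $O$ contains $p(N)\times(a,b)$.
\end{proof}

\subsection{Paths to the boundary}

The path of Proposition \ref{prop:path} embeds $\J_\A$ in the cone $C_0([0,1),B(H))$. This prevents $\Prim\J_\A$ from having a nonempty compact open subset, by the argument for (iii) $\Rightarrow$ (iv) in the main theorem of \cite{Gabe}. That theorem also gives a converse: a separable exact C$^*$-algebra embeds in a cone as soon as its primitive ideal space has no such subset. One might therefore expect compact open sets to be the only obstruction. The next theorem shows otherwise.

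\begin{theorem}\label{thm:paths}
Let $W$ be a locally compact metrizable space which occurs, and let $Q\subseteq W$ be compact. Then every point of $Q$ is joined to the boundary $\partial Q$ by a path in $Q$, and these paths can be chosen to form an equicontinuous family.
\end{theorem}

We fix some notation for the proof. Let $d$ be a metric for $W$. Let $\A$ be a unital operator algebra with $\cstarlattice(\A)\cong\F(W)$, and write $\J=\J_\A$. The points of $W$ correspond to maximal ideals of $\J$, which are primitive. A primitive ideal is prime, so it corresponds to an irreducible closed set, that is, to a point. We may therefore identify $W$ with $\Prim\J$.

Write $j(x)$ for the image of $j\in\J$ in the quotient at $x$. Since $W$ is Hausdorff, $x\mapsto\|j(x)\|$ is continuous. By the Dauns--Hofmann theorem, elements of $\J$ can be multiplied by bounded continuous functions on $W$. For selfadjoint $p\in\J$, put
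\[
g_p(x)=\|p_+(x)\|.
\]
This is the larger of $0$ and the top of the spectrum of $p(x)$, so $|g_p-g_{p'}|\le\|p-p'\|$.

Let $\rho_t$ be the path of Proposition \ref{prop:path}, and let $K_t\subseteq W$ be the hull of $\J\cap\ker\rho_t$. Then $K_0=W$ and $K_1=\emptyset$, and
\[
G=\{(t,x):x\in K_t\}=\{(t,x):\|j(x)\|\le\|\rho_t(j)\|\text{ for all }j\in\J\}
\]
is closed in $[0,1]\times W$. For $b\in\Cmax(\A)$, let $\Lip(b)\in[0,\infty]$ be the Lipschitz constant of $t\mapsto\rho_t(b)$.

\begin{lemma}\label{lem:dense}
The selfadjoint $p\in\J$ with $\Lip(p)<\infty$ are dense in the selfadjoint part of $\J$.
\end{lemma}

\begin{proof}
Let $j\in\J$ be selfadjoint and let $\epsilon>0$. By Lemma \ref{lem:rescale} there is a selfadjoint $b\in\Cmax(\A)$ with $\|b-j\|<\epsilon$ and $\Lip(b)<\infty$. Choose a real $f\in C_c^\infty(\bbR)$ which vanishes on $[-\epsilon,\epsilon]$ and satisfies $|f(r)-r|\le2\epsilon$ on the spectrum of $b$. Since $\|b+\J\|<\epsilon$, we have $f(b)\in\J$, and $\|f(b)-j\|\le3\epsilon$. Finally, $\Lip(e^{irb})\le|r|\Lip(b)$ for real $r$, so Fourier inversion gives $\Lip(f(b))<\infty$.
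\end{proof}

The key point is that the speed limit for $p$ survives localization to an arbitrarily small part of $W$, with the same constant.

\begin{lemma}\label{lem:nomax}
Let $p\in\J$ be selfadjoint and let $\Lip(p)<L<\infty$. Then the function $(t,x)\mapsto g_p(x)+Lt$ on $G$ has no local maximum at a point where $g_p(x)>0$.
\end{lemma}

\begin{proof}
Let $(t,x)\in G$ with $\lambda=g_p(x)>0$, and note that $t<1$. Let $V$ be a neighbourhood of $x$. Choose a continuous $\phi:W\to[0,1]$ which vanishes off $V$ and has $\phi(x)=1$. Choose a continuous $f:\bbR\to[0,1]$ with $f(0)=0$ and $f(\lambda)=1$. Then $e=\phi f(p)$ is a positive contraction in $\J$ which commutes with $p$.

The point $(\lambda,1)$ lies in the joint spectrum of $p(x)$ and $e(x)$. Because $x\in K_t$, it also lies in the joint spectrum of $\rho_t(p)$ and $\rho_t(e)$. So there are unit vectors $\xi_n$ with
\[
(\rho_t(p)-\lambda)\xi_n\to0\qquad\text{and}\qquad(\rho_t(e)-1)\xi_n\to0.
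\]
Fix $s\in(t,1]$ and put $\zeta_n=\rho_s(e)\xi_n$. Since $\rho_s(e)$ is a contraction commuting with $\rho_s(p)$,
\[
\limsup_n\|(\rho_s(p)-\lambda)\zeta_n\|\le\Lip(p)(s-t),\qquad
\liminf_n\|\zeta_n\|\ge1-\|\rho_s(e)-\rho_t(e)\|.
\]

Let $\mu$ be the supremum of $g_p$ on $K_s\cap V$, taken to be $0$ if this set is empty. The element $\mu e^2-epe$ is positive at every point of $K_s$, so its image under $\rho_s$ is positive. That is, $\langle\rho_s(p)\zeta_n,\zeta_n\rangle\le\mu\|\zeta_n\|^2$. For all $s$ sufficiently close to $t$ it follows that
\[
\mu\ \ge\ \lambda-\frac{\Lip(p)(s-t)}{1-\|\rho_s(e)-\rho_t(e)\|}\ >\ \lambda-L(s-t)\ >\ 0.
\]
Hence there is $y\in K_s\cap V$ with $g_p(y)+Ls>g_p(x)+Lt$.
\end{proof}

One such function lets us move from any point to $\partial Q$ in small steps. To get a path, the oscillation of these steps has to be bounded at every scale at once. We achieve this by perturbing the function repeatedly.

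\begin{proof}[Proof of Theorem \ref{thm:paths}]
Assume that $Q$ is nonempty. Let $Z=G\cap([0,1]\times Q)$ and $Z_\partial=G\cap([0,1]\times\partial Q)$. These sets are compact, and $Z$ contains $\{0\}\times Q$. Functions on $W$ will be viewed as functions on $Z$.

\smallskip
\emph{Step 1: a hierarchy of functions.} For each $k\ge1$, choose a finite set $\Phi_k$ of continuous functions $\phi:W\to[0,1]$, with supports of diameter at most $2^{-k}$, such that the sets $\{\phi=1\}$ cover $Q$. Let $f(r)=\min(\max(r,0),1)$.

By compactness and Lemma \ref{lem:dense}, there is a selfadjoint $p_0\in\J$ with $\Lip(p_0)<\infty$ and $g_{p_0}>2$ on $Q$. Put $\cP_0=\{p_0\}$, $\eta_0=1$ and $L_0=\Lip(p_0)+1$.

Suppose that a finite set $\cP_{k-1}$ and numbers $\eta_{k-1}$, $L_{k-1}$ are given. For each $p\in\cP_{k-1}$ and $\phi\in\Phi_k$, choose a selfadjoint $q_{p,\phi}\in\J$ with
\[
\|q_{p,\phi}-\phi f(p)\|\le\tfrac18\qquad\text{and}\qquad\Lip(q_{p,\phi})<\infty.
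\]
Let $c_k$ be the largest of these Lipschitz constants, and choose $\eta_k>0$ with
\begin{equation}\label{eq:eta}
\eta_k(c_k+1)\le\eta_{k-1}/4.
\end{equation}
Let $\cP_k$ consist of the elements $p_\phi=p+\eta_kq_{p,\phi}$, and put $L_k=L_{k-1}+\eta_kc_k$. Then $\Lip(p)<L_k$ for all $p\in\cP_k$.

At a point where $g_p\ge1$, the top of the spectrum of $p+\eta_k\phi f(p)$ is $g_p+\eta_k\phi$. Since $\sum_{k\ge1}\eta_k<1$, induction shows that $g_p>1$ on $Q$ for every $p$ in every $\cP_k$, and that
\begin{equation}\label{eq:perturb}
|g_{p_\phi}-g_p-\eta_k\phi|\le\eta_k/8\quad\text{on }Q\qquad(p\in\cP_{k-1},\ \phi\in\Phi_k).
\end{equation}
For $p\in\cP_k$ define $u_{k,p}(t,x)=g_p(x)+L_kt$ on $Z$. By Lemma \ref{lem:nomax}, this function has no local maximum outside $Z_\partial$.

\smallskip
\emph{Step 2: discrete paths.} Fix $m\ge1$. By a \emph{walk} we mean a finite sequence in $Z$ in which consecutive points have $W$-coordinates at distance less than $2^{-m}$. An \emph{$l$-block} is a run of consecutive terms whose $W$-coordinates form a set of diameter at most $2^{-l}$.

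We claim that there are positive integers $n_1,n_2,\dots$, independent of $m$, with the following property. For $0\le k\le m$, $p\in\cP_k$ and $z\in Z$, there is a walk from $z$ to $Z_\partial$ such that
\begin{itemize}
\item[(a)] $u_{k,p}\ge u_{k,p}(z)-\eta_k/4$ at each of its points, and
\item[(b)] for $k<l\le m$, it can be cut into at most $n_{k+1}\cdots n_l$ many $l$-blocks.
\end{itemize}

The proof is by downward induction on $k$. For $k=m$, let $R$ be the set of points that can be reached from $z$ by walks inside the compact set $\{u_{m,p}\ge u_{m,p}(z)\}$. Then $R$ is relatively closed and open in that set. So $u_{m,p}$ attains a maximum on $R$, and this is a local maximum on $Z$. It lies in $Z_\partial$, as required.

Suppose the claim holds for some $k\ge1$, and let $p\in\cP_{k-1}$. Start with $z_0=z$. If $z_i\notin Z_\partial$, choose $\phi\in\Phi_k$ with $\phi(z_i)=1$, and follow the walk provided for $p_\phi$ and $z_i$. Stop at the first point where $\phi=0$, or at the end if there is no such point. Call the stopping point $z_{i+1}$.

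Put $v(t,x)=g_p(x)+L_kt$. By (a) for $p_\phi$ and \eqref{eq:perturb}, every point $w$ of the piece from $z_i$ to $z_{i+1}$ satisfies
\begin{equation}\label{eq:gain}
v(w)-v(z_i)\ \ge\ \eta_k(1-\phi(w))-\eta_k/2.
\end{equation}
So $v(z_{i+1})\ge v(z_i)+\eta_k/2$ unless $z_{i+1}\in Z_\partial$. Now $v$ is bounded on $Z$ and $\cP_{k-1}$ is finite. Hence we reach $Z_\partial$ after fewer than $n_k$ pieces, for an integer $n_k$ that does not depend on $m$, $p$ or $z$.

Join the pieces into one walk. By \eqref{eq:gain}, $v\ge v(z)-\eta_k/2$ along all of it. Since $v=u_{k-1,p}+\eta_kc_kt$ and $0\le t\le1$, inequality \eqref{eq:eta} gives (a) for $p$. Each piece, without its last point, has $W$-coordinates in the support of the chosen $\phi$, and so it is a $k$-block. The final point of the walk is one more $k$-block. For $l>k$, each of these at most $n_k$ blocks can be cut into at most $n_{k+1}\cdots n_l$ many $l$-blocks, by the inductive hypothesis. This gives (b) and proves the claim.

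\smallskip
\emph{Step 3: passing to the limit.} Put $w_l=2^{-l}/(n_1\cdots n_l)$, and let $x\in Q$. For each $m$, apply the claim with $k=0$ and $z=(0,x)$. Let $x=x_0,x_1,\dots,x_N\in\partial Q$ be the $W$-coordinates of the resulting walk. For each $l\le m$, fix a cutting into $l$-blocks as in (b), and give each of its cuts the weight $w_l$. Let $\tau_i$ be the total weight of the cuts that precede $x_i$. Then $0=\tau_0\le\dots\le\tau_N\le1$.

Define $\gamma_m:[0,1]\to Q$ by $\gamma_m(\tau)=x_i$, where $i$ is the largest index with $\tau_i\le\tau$. Then $d(\gamma_m(0),x)\le2^{-m}$ and $\gamma_m(1)\in\partial Q$.

Suppose that $l\le m$ and $\tau\le\tau'<\tau+w_l$, and let $i\le i'$ be the corresponding indices. If $i<i'$, then $\tau<\tau_{i+1}\le\tau_{i'}\le\tau'$, so $x_{i+1}$ and $x_{i'}$ lie in the same $l$-block. In either case,
\[
d(\gamma_m(\tau),\gamma_m(\tau'))\le2^{-m}+2^{-l}.
\]
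Let $\gamma$ be the pointwise limit of the $\gamma_m$ along a free ultrafilter. Then $\gamma(0)=x$ and $\gamma(1)\in\partial Q$. Moreover, $d(\gamma(\tau),\gamma(\tau'))\le2^{-l}$ whenever $|\tau-\tau'|<w_l$. This modulus of continuity does not depend on $x$.
\end{proof}

\begin{example}
Consider the topologist's sine curve with its far endpoint removed,
\[
W=\big(\{0\}\times[-1,1]\big)\ \cup\ \{(r,\sin(1/r)):0<r<1\}.
\]
It is locally compact, connected and not compact, so it has no nonempty compact open subset. By \cite{Gabe}, there is a pointwise norm continuous path of representations of $C_0(W)$ from a faithful one to zero.

However, no path leaves the vertical segment. Applying Theorem \ref{thm:paths} to the part of $W$ where $r\le1/2$ shows that $W$ does not occur. The same goes for the pseudo-arc with a point removed, as it contains no arcs at all. On the other hand, the product of either space with $\bbR$ does occur, by Proposition \ref{prop:product}.
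\end{example}

\subsection{Manifolds}

For manifolds, the necessary condition and the sufficient condition meet. Our manifolds are Hausdorff, second countable and without boundary.

\begin{theorem}\label{thm:manifolds}
For a smooth manifold $M$, the following are equivalent.
\begin{itemize}
\item[(i)] $\F(M)$ is the lattice of C$^*$-covers of an operator algebra.
\item[(ii)] $\F(M)$ is the lattice of C$^*$-covers of a separable unital operator algebra.
\item[(iii)] No connected component of $M$ is compact.
\end{itemize}
\end{theorem}

\begin{proof}
Clearly (ii) implies (i). A compact component has empty boundary, so (i) implies (iii) by Theorem \ref{thm:paths}.

Assume (iii). Every connected non-compact smooth manifold carries a smooth real function without critical points \cite{Hirsch}; see also \cite{Phillips}. So $M$ has such a function $h$. Fix a complete Riemannian metric. The vector field $\nabla h/\|\nabla h\|$ is complete, and $h$ increases strictly along its flow. Proposition \ref{prop:flow} now gives (ii).
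\end{proof}

The two conditions do not meet in general. The simplest space in the gap is a tree with one branch point.

\begin{question}\label{ques:tripod}
Does the union of three rays with a common endpoint occur?
\end{question}

\section{The local maximum modulus principle}

Let $U$ be an open subset of the maximal ideal space of a uniform algebra. Rossi's theorem \cite{Rossi} says that each function in the algebra attains its maximum modulus over $\overline U$ either on $\partial U$ or on the part of $U$ in the Shilov boundary. We now prove the same statement with $\Prim\Cmax(\A)$ in place of the maximal ideal space. The argument uses Lemma \ref{lem:rescale} rather than several complex variables.

Let $Y\subseteq\Prim\Cmax(\A)$ be the hull of $\J_\A$. For $S\subseteq\Prim\Cmax(\A)$ and $a\in M_n(\A)$, write
\[
\|a\|_S=\sup_{P\in S}\|a+M_n(P)\|,
\]
with $\|a\|_\emptyset=0$.

\begin{theorem}\label{thm:rossi}
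If $U\subseteq\Prim\Cmax(\A)$ is open and $a\in M_n(\A)$, then
\[
\|a\|_{\overline U}=\max\big(\|a\|_{\partial U},\ \|a\|_{U\cap Y}\big).
\]
\end{theorem}

\begin{proof}
The covers of $M_n(\A)$ are the matrix algebras over the covers of $\A$ \cite[Section 4]{HR}, so we may take $n=1$. Put $\B=\Cmax(\A)$. Let $\I$ be the ideal corresponding to $U$, and let $\I^\perp$ be its annihilator. Then $\overline U$ is the hull of $\I^\perp$, and $\partial U$ is the hull of $\I\oplus\I^\perp$.

After scaling, it suffices to assume that $\|a\|_{\overline U}=1$ and $r=\|a\|_{\partial U}^2<1$, and to prove $\|a\|_{U\cap Y}\ge1$. We can write
\[
(a^*a-r)_+=j+j'\qquad\text{with positive }j\in\I\text{ and }j'\in\I^\perp.
\]
For a representation $\rho$ of $\B$ on $H$, let $\rho^\I$ be its subrepresentation on $\overline{\rho(\I)H}$. This annihilates $\I^\perp$, so $\|\rho^\I(a)\|\le1$ and $\|\rho(j)\|\le1-r$. Equality holds in one of these exactly when it holds in the other, and then we say that $\rho$ \emph{peaks}. Since $jj'=0$, we also have
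\begin{equation}\label{eq:small}
\|\rho(j')\|\le1-r\quad\Longrightarrow\quad\|\rho(a)\|\le1.
\end{equation}

\smallskip
\emph{Step 1.} Let $\pi$ be a representation of $\B$ which annihilates $\I^\perp$, and let $\xi$ be a vector with $\|\pi(a)\xi\|=\|\xi\|$. Let $X$ be a bounded operator intertwining $\pi|_\A$ with some completely contractive representation $\rho$ of $\A$. We claim that
\[
\Delta(X):=\|X\xi\|^2-\|X\pi(a)\xi\|^2\ \ge\ 0.
\]

The graph of $\epsilon X$ is invariant for $(\pi\oplus\rho)(\A)$. The restriction to it is completely contractive, and it is unitarily equivalent to
\[
\pi_\epsilon=R_\epsilon\,\pi(\cdot)\,R_\epsilon^{-1}\ \text{ on }\A,\qquad R_\epsilon=(1+\epsilon^2X^*X)^{1/2}.
\]
As $\epsilon\to0$, we have $\pi_\epsilon\to\pi$ pointwise in norm on $\A$, and hence on $\B$. Since $\pi(j')=0$, \eqref{eq:small} gives $\|\pi_\epsilon(a)\|\le1$ for small $\epsilon>0$. Testing this on the vector $(\xi,\epsilon X\xi)$ of the graph proves the claim.

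\smallskip
\emph{Step 2.} Let $\sigma$ be a representation of $\B$ on $H$, and let $M$ be an invariant subspace for $\sigma(\A)$. Suppose that the representation of $\B$ obtained by restricting $\sigma|_\A$ to $M$ peaks. We claim that $\sigma$ peaks.

Let $\rho_s$ be the path of Lemma \ref{lem:rescale} for the decomposition $M\oplus M^\perp$. Then $\rho_0$ peaks. By continuity of $s\mapsto\|\rho_s(j)\|$, there is a largest $t$ such that $\rho_t$ peaks. Suppose for a contradiction that $t<1$.

Replacing $\sigma$ and $M$ by ultrapowers replaces each $\rho_s$ by its ultrapower, and changes none of the norms $\|\rho_s(j)\|$. So we may assume that there is a unit vector $\xi$ with $\rho_t(j)\xi=(1-r)\xi$, and that $\xi\in M$ if $t=0$. Let $\pi$ be the subrepresentation of $\rho_t$ on $N=\overline{\rho_t(\B)\xi}$. Then $\pi$ annihilates $\I^\perp$ and $\|\pi(a)\xi\|=1$.

For $0<s\le1$ define $X_s:N\to H$ as follows. If $t=0$, then $N\subseteq M$, and $X_s$ is the inclusion. If $t>0$, then $X_s$ is the restriction of $(s/t)P_M+P_{M^\perp}$. In both cases $X_s$ intertwines $\pi|_\A$ with $\rho_s|_\A$, and
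\[
\Delta(X_s)=0.
\]
This is clear when $t=0$. When $t>0$, the quantity $\Delta(X_s)$ is an affine function of $s^2$. It is nonnegative by Step 1 and vanishes at the interior point $s=t$, so it vanishes identically.

Let $E_s$ be the projection onto $\overline{\rho_s(\I)H}$, which commutes with $\rho_s(\B)$. Then
\[
0=\Delta(X_s)=\Delta(E_sX_s)+\Delta((1-E_s)X_s).
\]
Both terms are nonnegative by Step 1, so both vanish. Thus $\zeta_s=E_sX_s\xi$ satisfies $\|\rho_s(a)\zeta_s\|=\|\zeta_s\|$. As $s$ decreases to $t$,
\[
\rho_s(j)\zeta_s=\rho_s(j)X_s\xi\ \to\ (1-r)\xi,
\]
so $\zeta_s\ne0$ for $s$ slightly larger than $t$. For such $s$ the representation $\rho_s$ peaks, a contradiction. Hence $t=1$, and $\sigma=\rho_1$ peaks.

\smallskip
\emph{Step 3.} The algebra $\A^*$ also has maximal cover $\B$, and a representation peaks for $a^*$ exactly when it peaks for $a$. So Step 2 holds equally for compressions to co-invariant subspaces.

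Let $\pi$ and $\sigma$ be as in Proposition \ref{prop:path}. Since $\pi$ is faithful, the kernel of $\pi^\I$ is $\I^\perp$, and so $\pi$ peaks. By the co-invariant version of Step 2, the upper left $2\times2$ corner of \eqref{eq:dilation} peaks. By Step 2 itself, $\sigma$ peaks.

Finally, if $b$ lies in every primitive ideal in $U\cap Y$, then $b\,\I\subseteq\J_\A$, and so $\sigma^\I(b)=0$. Therefore $\|a\|_{U\cap Y}\ge\|\sigma^\I(a)\|=1$.
\end{proof}

It follows that whether an ideal defines a C$^*$-cover can be decided on the closure of its own spectrum.

\begin{corollary}
Let $\I$ be an ideal of $\Cmax(\A)$, with corresponding open set $U$. Then $\I$ is a boundary ideal if and only if $\|a\|_{\overline U}=\|a\|_{\partial U}$ for all $n$ and all $a\in M_n(\A)$.
\end{corollary}

\begin{proof}
If $\I$ is a boundary ideal, then $U\cap Y=\emptyset$ and Theorem \ref{thm:rossi} applies. Conversely, the equality shows that the norm of each $a$ is already its supremum over the complement of $U$.
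\end{proof}

When $U$ is dense, this is merely the definition of a boundary ideal, so the theorem has content only when $\Cmax(\A)$ is not prime. As in the commutative case, it cannot be extended to arbitrary covers. For the cover $M_2\oplus\bbC$ of $\T_2$ given by $\sigma_1\oplus\chi$, the summand $\bbC$ is a boundary ideal whose spectrum has empty boundary.

\begin{thebibliography}{99}

\bibitem{Arv} W. Arveson, \textit{Subalgebras of C$^*$-algebras}, Acta Math. \textbf{123} (1969), 141--224.

\bibitem{Blech} D. Blecher, \textit{Modules over operator algebras, and the maximal C$^*$-dilation}, J. Funct. Anal. \textbf{169} (1999), 251--288.

\bibitem{BLM} D. Blecher and C. Le Merdy, \textit{Operator algebras and their modules: an operator space approach}, Oxford University Press, 2004.

\bibitem{Gabe} J. Gabe, \textit{Traceless AF embeddings and unsuspended $E$-theory}, Geom. Funct. Anal. \textbf{30} (2020), 323--333.

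\bibitem{Hamana} M. Hamana, \textit{Injective envelopes of operator systems}, Publ. Res. Inst. Math. Sci. \textbf{15} (1979), 773--785.

\bibitem{Hamidi} M. Hamidi, \textit{Admissibility of C$^*$-covers and crossed products of operator algebras}, Ph.D. Thesis, University of Nebraska--Lincoln, 2019.

\bibitem{Hirsch} M. Hirsch, \textit{On imbedding differentiable manifolds in Euclidean space}, Ann. of Math. \textbf{73} (1961), 566--571.

\bibitem{HKR} A. Humeniuk, E. Katsoulis and C. Ramsey, \textit{Crossed products and C$^*$-covers of semi-Dirichlet operator algebras}, arXiv:2309.16130.

\bibitem{HR} A. Humeniuk and C. Ramsey, \textit{The lattice of C$^*$-covers of an operator algebra}, arXiv:2304.02783.

\bibitem{HRS} A. Humeniuk, C. Ramsey and M. Scherer, \textit{A C$^*$-cover lattice dichotomy}, arXiv:2601.05088.

\bibitem{HRT} A. Humeniuk, C. Ramsey and I. Thompson, \textit{Couniversality for C$^*$-algebras of residually finite-dimensional operator algebras}, arXiv:2507.11824.

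\bibitem{Meyer} R. Meyer, \textit{Adjoining a unit to an operator algebra}, J. Operator Theory \textbf{46} (2001), 281--288.

\bibitem{Phillips} A. Phillips, \textit{Submersions of open manifolds}, Topology \textbf{6} (1967), 171--206.

\bibitem{Rordam} M. R\o rdam, \textit{A purely infinite AH-algebra and applications to AF-embeddability}, Israel J. Math. \textbf{141} (2004), 61--82.

\bibitem{Rossi} H. Rossi, \textit{The local maximum modulus principle}, Ann. of Math. \textbf{72} (1960), 1--11.

\bibitem{Sarason} D. Sarason, \textit{On spectral sets having connected complement}, Acta Sci. Math. (Szeged) \textbf{26} (1965), 289--299.

\bibitem{Thompson} I. Thompson, \textit{Maximal C$^*$-covers and residual finite-dimensionality}, J. Math. Anal. Appl. \textbf{514} (2022), 126277.

\bibitem{Williams} D. Williams, \textit{Crossed products of C$^*$-algebras}, Mathematical Surveys and Monographs \textbf{134}, American Mathematical Society, 2007.

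\end{thebibliography}
\end{document}
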